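\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\Sym}{Sym}

\title[Virtual Betti numbers and blow-Nash equivalence]{Virtual Betti
numbers and blow-Nash equivalence without factorization theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of G.~Fichou's theorem that the virtual Poincar\'e
polynomial extends to a Nash invariant of arc-symmetric sets, and that the
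associated zeta functions are invariants of blow-Nash equivalence. Apart
from textbook facts, it uses only Hironaka's theorem. The existence of the
polynomial and its Nash invariance both come from one argument on degrees
mod~$2$.
\end{abstract}

\maketitle

\section*{Introduction}

Blow-Nash equivalence is a semi-algebraic form of the blow-analytic
equivalence of T.-C.~Kuo \cite{Kuo}. To tell its classes apart, G.~Fichou
\cite{F1} attached to a real analytic germ $f$ zeta functions $Z_f$ and
$Z_f^{\pm}$, in the manner of J.~Denef and F.~Loeser. Their coefficients
measure sets of truncated arcs by the virtual Poincar\'e polynomial $\beta$
of C.~McCrory and A.~Parusi\'nski \cite{MP1} and B.~Totaro \cite{To}. Nash
maps do not preserve algebraic sets, so $\beta$ has to be defined on the
larger class of arc-symmetric sets \cite{Ku,Pa}. The purpose of this paper is
to simplify the proof of the following result.

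\begin{mainthm}[Fichou]\leavevmode
\begin{enumerate}
\item The mod $2$ Poincar\'e polynomial of connected components of compact
nonsingular real algebraic varieties extends to an additive and
multiplicative map $\beta$ on arc-symmetric sets, invariant under Nash
isomorphisms.
\item Blow-Nash equivalent analytic germs have the same zeta functions $Z$,
$Z^+$ and $Z^-$.
\end{enumerate}
\end{mainthm}

We know of two earlier proofs of (1). In \cite{F1}, $\beta$ is built from the
weak factorization theorem \cite{AKMW}, and Nash invariance is obtained by a
second induction, which compares algebraic and analytic normalizations and
resolutions. McCrory and Parusi\'nski \cite{MP2} avoid weak factorization.
They use instead the extension theorem of F.~Guill\'en and V.~Navarro Aznar
\cite{GN}, a filtration of chains by Nash constructible functions, and a Nash
version of G.~Mikhalkin's factorization theorem \cite{Mi}. Their work gives
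invariance under all bijections with arc-symmetric graph (see
\cite[Remark 4.15]{Ca}).

We obtain this stronger invariance with none of these tools. The question
reduces to a morphism $p$ which is bijective on real points outside normal
crossing divisors, but need not be birational. We must show that $p$ induces
an isomorphism on the homology of a finite \v Cech complex. This is easy for
a blowing-up. In general we show that, after blowings-up, the inverse of $p$
extends \emph{continuously} and respects the components of the divisors. A
two-out-of-six argument then concludes. The continuous extension exists
because a generically bijective map of compact manifolds has connected
fibres. This use of a merely continuous inverse is, to our knowledge, the new
point of the proof.

The other ingredients are borrowed. The induction on dimension follows the
pattern of \cite{Bi,MP1,F1}. The \v Cech complex is the usual weight complex
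of a normal crossing divisor \cite{De,GS}; its real version and its behaviour
under blowing-up appear in \cite[\S\S2 and 6]{MP3}. Dominating a birational
morphism by blowings-up is a standard device, used in \cite{GN} and
\cite[\S2.1]{MP2}. For (2) we compare sets of jets on the two modifications,
in the spirit of S.~Koike and A.~Parusi\'nski \cite{KP}. The strong form of
(1) applies directly to these sets, so the Denef--Loeser formulae and their
coverings are not needed. All that remains is the change of variables lemma
\cite[Lemma 3.4]{DL}, and we include its proof in the case we use.

Section \ref{s1} collects the facts on arc-symmetric sets and blowings-up. In
section \ref{s2} we deduce (1) from the normal crossing case, which is
treated in section \ref{s3}. Part (2) is proved in section \ref{s4}. In
\S\ref{general} we also recover the abstract extension theorem through which
\cite{F1} constructs $\beta$. For that statement we still need weak
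factorization, but nothing else in the paper depends on it.

\section{Arc-symmetric sets}\label{s1}

\subsection{Arc-symmetric sets and smooth sets}

In sections \ref{s1}--\ref{s3}, a \emph{variety} is a reduced projective
scheme over $\R$, and subvarieties are closed unless we say otherwise. For
$A\subset V(\R)$ and a subvariety $Y\subset V$, we write $A\cap Y$ and
$A\setminus Y$ for $A\cap Y(\R)$ and $A\setminus Y(\R)$. We use freely the
dimension theory of semi-algebraic sets \cite[\S2.8]{BCR}. Homology has
coefficients in $\Z_2$, and $b(M)=\sum_q\dim H_q(M)\,u^q$.

\begin{defi}
A semi-algebraic set $A\subset V(\R)$ is \emph{arc-symmetric}, written
$A\in\AS$, if every analytic arc $\gamma:(\R,0)\to V(\R)$ which lies in $A$
for small $t<0$ also lies in $A$ for small $t>0$.
\end{defi}

By semi-algebraicity, $\mathbf 1_A\circ\gamma$ is constant on each side of
$0$ near $0$, and the definition asks that the two constants agree. Hence
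$\AS$ is stable under Boolean operations, products and preimages by
morphisms. It contains the Zariski constructible sets, in particular those of
$\R^r\subset\mathbb P^r(\R)$.

A \emph{smooth set} is a union $M$ of connected components of $X(\R)$, where
$X$ is a smooth variety. It is arc-symmetric. We always discard the
components of $X$ which miss $M$, so that $M$ is Zariski dense in $X$. The
next lemma goes back to \cite{Ku}.

\begin{lemma}\label{dich}
Let $M$ be a connected smooth set of dimension $n$, and let $A\subset M$ be
arc-symmetric. Then $\dim A<n$ or $\dim(M\setminus A)<n$.
\end{lemma}

\begin{proof}
The Zariski closure $Y$ of the frontier of $A$ in $M$ has dimension $<n$. In
a convex analytic chart, a segment with ends outside $Y$ meets $Y$ in
finitely many points, and $\mathbf 1_A$ takes the same value on both sides of
each of them. So $\mathbf 1_A$ is constant outside $Y$ in each such chart.
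Overlapping charts give the same constant, and $M$ is connected.
\end{proof}

\subsection{Resolution of singularities and blowings-up}

We write snc for ``simple normal crossing''. A smooth subvariety $C$ has
normal crossings with an snc divisor $D$ if, in suitable local coordinates,
$C$ is a coordinate subspace and the components of $D$ are coordinate
hyperplanes.

\begin{thm}[Hironaka \cite{Hi}; see \cite{Wl} or {\cite[Ch.~3]{Ko}}]
\label{hir}\leavevmode
\begin{enumerate}
\item Every variety $V$ admits a birational morphism $X\to V$ from a smooth
variety which is an isomorphism over the smooth locus of $V$.
\item Let $Y$ be a nowhere dense subvariety of a smooth variety $X$, and let
$\psi$ be a morphism from $X\setminus Y$ to a variety. After finitely many
blowings-up with smooth irreducible centres lying over $Y$, the preimage of
$Y$ is an snc divisor and $\psi$ extends to a morphism. If $Y$ is already an
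snc divisor, each centre can be taken to have normal crossings with the
preimage of $Y$ at that stage.
\end{enumerate}
\end{thm}

Part (2) is principalization, applied to the product of the ideal of $Y$ and
the base ideal of $\psi$. We call the blowings-up in its last sentence
\emph{admissible}. By (1), a connected component of a compact nonsingular
real algebraic variety in the sense of \cite{BCR} is isomorphic to a smooth
set.

\begin{lemma}[\cite{MP1}]\label{blow}
Let $\pi:\wt M\to M$ be the blowing-up of a compact manifold along a closed
submanifold $C$, and let $E=\pi^{-1}(C)$. (A component of $M$ contained in
$C$ has empty blowing-up.) The sequences
$$0\to H_q(E)\to H_q(C)\oplus H_q(\wt M)\to H_q(M)\to0$$
are exact. In particular $b(\wt M)-b(M)=b(E)-b(C)$.
\end{lemma}

\begin{proof}
The isomorphism $H_*(\wt M,E)\to H_*(M,C)$ gives a long exact sequence with
these terms. Over each component of $M$ not contained in $C$, the map $\pi$
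has degree $1$ mod $2$, so it is onto in homology by Poincar\'e duality.
Hence the long sequence breaks into short ones.
\end{proof}

\section{The virtual Poincar\'e polynomial of arc-symmetric sets}\label{s2}

\subsection{Statement and consequences}

\begin{thm}\label{main}
There is a map $\beta:\AS\to\Z[u]$ such that
\begin{enumerate}[\rm(i)]
\item $\beta(A\sqcup B)=\beta(A)+\beta(B)$;
\item $\beta(A')=\beta(A)$ if a morphism of the ambient varieties maps $A'$
bijectively onto $A$;
\item $\beta(M)=b(M)$ for every smooth set $M$.
\end{enumerate}
Any map satisfying {\rm(i)} and {\rm(ii)} is determined by its values on
smooth sets. Moreover $\deg\beta(A)=\dim A$ for $A\neq\varnothing$.
\end{thm}

As in \cite{F1}, a \emph{Nash isomorphism} between arc-symmetric sets is the
restriction of a semi-algebraic analytic isomorphism $\phi$ between compact
semi-algebraic analytic sets containing them. Part (1) of Fichou's theorem
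follows from theorem \ref{main} and the next corollary.

\begin{cor}\label{cor}
The map $\beta$ is invariant under bijections with arc-symmetric graph, in
particular under Nash isomorphisms. It satisfies
$\beta(A\times B)=\beta(A)\beta(B)$ and $\beta(\R^e)=u^e$.
\end{cor}

\begin{proof}
For the first claim, apply (ii) to the two projections of the graph. The
graph of $\phi$ above is a compact semi-algebraic analytic set, hence is
arc-symmetric, and so is its part over an arc-symmetric set.

The difference $\beta(A\times B)-\beta(A)\beta(B)$ satisfies (i) and (ii) in
each variable. By the K\"unneth formula it vanishes when $A$ and $B$ are
smooth sets. So it vanishes when $B$ is a smooth set, and then always.
Finally $\beta(\R)=b(\mathbb P^1(\R))-1=u$.
\end{proof}

\subsection{Proof of theorem \ref{main}}\label{proofmain}

A \emph{pair} $(M,D)$ consists of a smooth set $M\subset X(\R)$, with $X$ of
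pure dimension, and an snc divisor $D\subset X$. If $D^1,\dots,D^r$ are the
irreducible components of $D$, put
$$M^I=M\cap\bigcap_{i\in I}D^i,\qquad
w(M,D)=\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\,b(M^I).$$
The geometric content of the theorem is the following proposition. Its proof,
in section \ref{s3}, makes no use of $\beta$.

\begin{prop}\label{key}
Let $(M_0,D_0)$ and $(M_1,D_1)$ be pairs in $X_0$ and $X_1$. Let
$p:X_1\to X_0$ be a morphism, finite \'etale over $X_0\setminus D_0$, with
$p^{-1}(D_0)=D_1$ as sets. If $p$ maps $M_1\setminus D_1$ bijectively onto
$M_0\setminus D_0$, then $w(M_1,D_1)=w(M_0,D_0)$.
\end{prop}

Put $\beta(\varnothing)=0$. Let $n\ge0$, and assume that $\beta$ is defined
and satisfies (i)--(iii) on sets of dimension $<n$.

Let $A'\subset V'(\R)$ and $A\subset V(\R)$ be arc-symmetric of dimension
$\le n$. We call a morphism $p:V'\to V$ a \emph{generic bijection} from $A'$
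to $A$ if there is a subvariety $Y\subset V$ of dimension $<n$ such that
$\dim(A'\cap p^{-1}Y)<n$ and $p$ maps $A'\setminus p^{-1}Y$ bijectively onto
$A\setminus Y$. We then put
$$\Delta(p)=\beta(A'\cap p^{-1}Y)-\beta(A\cap Y).$$
Any larger $Y$ of dimension $<n$ also works, and gives the same value by (i)
and (ii). Generic bijections compose, and
\begin{equation}\label{comp}
\Delta(p\circ p')=\Delta(p)+\Delta(p').
\end{equation}
Indeed, let $p'$ go from $A''$ to $A'$, with subvariety $Y'$, and take
$Y\supset p(Y')$. Then $p'$ maps $A''\cap(pp')^{-1}Y$ to $A'\cap p^{-1}Y$,
bijectively outside $Y'$. So both sets have dimension $<n$, and their values
under $\beta$ differ by $\Delta(p')$.

A \emph{model} of $A$ is a generic bijection to $A$ from a smooth set
$M\subset X(\R)$, where $X$ is smooth of pure dimension $n$, or empty.

\step{1}{Every $A\in\AS$ of dimension $\le n$ has a model.}
Let $p:X\to V$ resolve the union of the $n$-dimensional components of the
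Zariski closure of $A$. It is a generic bijection from
$X(\R)\cap p^{-1}(A)$ to $A$. By lemma \ref{dich}, this set differs from a
union $M$ of components of $X(\R)$ by a set of dimension $<n$. It suffices to
enlarge $Y$ so that it contains the image of the latter set.

\step{2}{If $p:X'\to X$ is a generic bijection between smooth sets $M'$ and
$M$, with $X'$ and $X$ smooth of pure dimension $n$, then
$\Delta(p)=b(M')-b(M)$.}
By \eqref{comp}, the defect $\delta(p)=b(M')-b(M)-\Delta(p)$ is additive
under composition. It vanishes for a blowing-up with smooth centre, by lemma
\ref{blow} and (iii).

As $M'$ is Zariski dense in $X'$, the morphism $p$ is generically finite on
each component. Enlarge $Y$ so that $p$ is finite \'etale over
$X\setminus Y$. Apply theorem \ref{hir}(2) first to $(X,Y)$, obtaining $X_0$,
and then to $(X',p^{-1}Y)$ and the induced map to $X_0$, obtaining $X_1$.
The preimages of $(M,Y)$ and $(M',p^{-1}Y)$ are pairs $(M_0,D_0)$ and
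$(M_1,D_1)$. The lift $p_1:X_1\to X_0$ of $p$ satisfies the hypotheses of
proposition \ref{key}, and $\delta(p)=\delta(p_1)$. Inclusion--exclusion in
dimension $<n$ gives $b(M_j)-\beta(M_j\cap D_j)=w(M_j,D_j)$. Therefore
$\delta(p_1)=w(M_1,D_1)-w(M_0,D_0)=0$.

\step{3}{Definition of $\beta$.}
For a model $p$ of $A$ with source $M$, put
\begin{equation}\label{def}
\beta(A)=b(M)-\Delta(p).
\end{equation}
Let $p_1,p_2$ be two models, with sources $M_1,M_2$ and a common $Y$. The set
$$\Gamma=\{(x_1,x_2)\in M_1\times M_2:\ p_1(x_1)=p_2(x_2)\notin Y\}$$
is arc-symmetric. Its projections $r_j$ to $M_j$ are generic bijections, and
$\Delta(p_jr_j)=-\beta(A\cap Y)$. Let $q$ be a model of $\Gamma$, with source
$N$. Step 2 for $r_jq$, together with \eqref{comp}, gives
$$b(M_j)-\Delta(p_j)=b(N)-\Delta(p_jr_jq)=b(N)-\Delta(q)+\beta(A\cap Y),$$
which does not depend on $j$. So \eqref{def} is well defined. If $\dim A<n$,
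the empty model returns the previous value.

\step{4}{The properties.}
Let $A=A_1\sqcup A_2$, and let $p$ be a model of $A$ with source $M$. By
lemma \ref{dich}, each component of $M$ is contained, up to a set of
dimension $<n$, in exactly one $p^{-1}(A_j)$. This splits $M$ as
$M_1\sqcup M_2$. After enlarging $Y$, the restriction of $p$ to $M_j$ is a
model of $A_j$, and adding the formulae \eqref{def} gives (i).

A bijection as in (ii) has $\Delta=0$, and composition with it turns a model
of $A'$ into a model of $A$. This gives (ii). The identity model and (i) give
(iii). If $\dim A=n$, then $b(M)$ has degree $n$ and $\Delta(p)$ has smaller
degree. Finally, any map $\chi$ with properties (i) and (ii) satisfies
$\chi(A)=\chi(M)-\chi(M\cap p^{-1}Y)+\chi(A\cap Y)$, so by induction it is
determined by its values on smooth sets. \qed

\subsection{General additive invariants}\label{general}

An \emph{algebraic isomorphism} of arc-symmetric sets is a bijection induced
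by an isomorphism between locally closed subvarieties containing them. The
same induction gives the abstract extension theorem of \cite{F1}, which is
not used in the sequel.

\begin{prop}
Let $\chi$ be a map from connected smooth sets to an abelian group, extended
to all smooth sets by summation. Assume that it is invariant under algebraic
isomorphisms, and that $\chi(\wt M)-\chi(M)=\chi(E)-\chi(C)$ for blowings-up
along smooth subvarieties. Then $\chi$ extends uniquely to an additive map on
$\AS$ invariant under algebraic isomorphisms. If $\chi$ is ring-valued and
multiplicative, so is the extension.
\end{prop}

\begin{proof}
In (ii) and in \S\ref{proofmain}, read ``by an algebraic isomorphism'' for
``bijectively'', and $\chi$ for $b$ and $\beta$. Only Step 2 needs another
proof. Now $p$ is birational, and we may assume that it is an isomorphism
over $U=X\setminus Y$. The weak factorization theorem \cite{AKMW}, valid over
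$\R$, joins $X$ to $X'$ by blowings-up and blowings-down of smooth projective
varieties, with smooth centres disjoint from $U$. Each of these induces a
bijection on the connected components of the real locus. So $M$ determines
smooth sets $M_j$ along the chain, all with the same trace on $U$, and the
last is $M'$. By the hypothesis and the induction,
$\chi(M_j)-\chi(M_j\setminus U)$ does not depend on $j$, which is Step 2.
Multiplicativity follows as in corollary \ref{cor}.
\end{proof}

\section{Invariance under generically bijective morphisms}\label{s3}

\subsection{The \v Cech complex of a pair}

Let $F=(F^i)$ be a finite family of closed subsets of a space $M$. Put
$F^I=\bigcap_{i\in I}F^i$, with $F^\varnothing=M$. Let $e_I=\prod_{i\in I}e_i$
be the monomials of the exterior algebra over $\Z_2$, and let $\partial$ be
the derivation with $\partial e_i=1$. Together with the maps induced by
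inclusions, $\partial$ makes
$$C(M;F)=\bigoplus_I H_*(F^I)\,e_I$$
into a complex. Its homology $W(M;F)$ is bigraded, by $|I|$ and by the degree
in $H_*$.

Call a continuous map $\theta:(M';F')\to(M;F)$ \emph{compatible} if it sends
each $F'^i$ into some $F^{\lambda(i)}$. It then gives a chain map
$c\,e_I\mapsto\theta_*(c)\prod_{i\in I}e_{\lambda(i)}$. As usual in \v Cech
theory, the induced map $\theta_*$ on $W$ does not depend on $\lambda$.
Indeed, if $\lambda$ and $\mu$ differ only at $j$, a homotopy sends $c\,e_I$
to $\theta_*(c)\,e_{\mu(j)}\prod_{i\in I}e_{\lambda(i)}$ when $j\in I$, and
to $0$ otherwise. Thus $W$ is a functor for compatible maps. It is unchanged
when we
\begin{enumerate}[(a)]
\item add to the family a closed subset of one of its members, because the
identity is then compatible in both directions;
\item split a member into finitely many disjoint closed pieces, because the
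complex itself is then unchanged.
\end{enumerate}

For a pair $(M,D)$, let $W(M,D)$ be given by the family $(M\cap D^i)$. Then
$w(M,D)$ is the Euler characteristic $\sum_{k,q}(-1)^k\dim W_{k,q}\,u^q$. By
(b), we may equally use the family of all connected components of the sets
$M\cap D^i$. We call these the \emph{walls} of $M$. They are compact
connected hypersurfaces. Every continuous map which sends each wall into a
wall acts on $W$. A morphism which maps $M'$ to $M$ and $D'$ to $D$ has this
property, since it sends each irreducible component of $D'$ into one of $D$.

\begin{lemma}\label{adm}
An admissible blowing-up induces an isomorphism $W(\wt M,\wt D)\to W(M,D)$,
where $\wt M$ and $\wt D$ are the preimages of $M$ and $D$.
\end{lemma}

\begin{proof}
Let $S\subset M$ and $E\subset\wt M$ be the traces of the centre and of the
exceptional divisor. Let $F^i=M\cap D^i$, and let $\wt F^i$ be the trace on
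$\wt M$ of the strict transform of $D^i$. In the local coordinates given by
admissibility, one sees that $\wt F^I$ is the blowing-up of $F^I$ along
$S\cap F^I$, with exceptional set $E\cap\wt F^I$. Lemma \ref{blow}, for all
$I$, gives an exact sequence of complexes
$$0\to C(E;E\cap\wt F)\to C(S;S\cap F)\oplus C(\wt M;\wt F)\to C(M;F)\to0.$$
So the cone of $C(E;E\cap\wt F)\to C(\wt M;\wt F)$ maps quasi-isomorphically
to the cone of $C(S;S\cap F)\to C(M;F)$. These cones are the complexes of the
families $(\wt F,E)$ and $(F,S)$. The first computes $W(\wt M,\wt D)$. The
second computes $W(M,D)$ by (a), since the centre lies in some $D^i$.
\end{proof}

\subsection{Proof of proposition \ref{key}}

Treating the components of $X_0$ separately, we may assume that $p$ has
constant degree $k$ over $X_0\setminus D_0$. Sending a point to its fibre,
complex points included, defines a morphism
$X_0\setminus D_0\to\Sym^kX_1$. By theorem \ref{hir}(2), after a sequence
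$\pi:X_2\to X_0$ of admissible blowings-up, it extends to
$s:X_2\to\Sym^kX_1$. By the same theorem, after a sequence $\rho:X_3\to X_1$
of admissible blowings-up, $\pi^{-1}p$ extends to $h:X_3\to X_2$. Thus
$\pi h=p\rho$.

Let $(M_2,D_2)$ and $(M_3,D_3)$ be the preimages of $(M_0,D_0)$ and
$(M_1,D_1)$ under $\pi$ and $\rho$. Then $h^{-1}(D_2)=D_3$, and $h$ is a
diffeomorphism from $M_3\setminus D_3$ onto $M_2\setminus D_2$. By density
and compactness, $h(M_3)=M_2$. From now on $h$ denotes the map $M_3\to M_2$.
We shall construct a compatible map $\theta$ such that
$$M_3\xrightarrow{\ h\ }M_2\xrightarrow{\ \theta\ }M_1
\xrightarrow{\ p\ }M_0,\qquad \theta h=\rho,\quad p\theta=\pi.$$

\step{1}{The fibres of $h$ are connected.}
Suppose that $h^{-1}(x)$ is disconnected. By compactness, for a small open
ball $B$ around $x$ we have $h^{-1}(B)=O_1\sqcup O_2$, with $O_1,O_2$ open
and nonempty. The map $O_1\to B$ is proper, so the number of preimages of a
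regular value is constant mod $2$. But a point of $h(O_1\setminus D_3)$ has
one preimage in $O_1$, and a point of $h(O_2\setminus D_3)$ has none. This is
a contradiction.

\step{2}{Construction of $\theta$.}
For every $z\in M_3$, the point $\rho(z)$ belongs to the $0$-cycle $s(h(z))$.
Indeed, this condition is closed, and it holds outside $D_3$. So $\rho$ takes
finitely many values on each fibre of $h$, and by Step 1 it is constant on
the fibre. Since $h$ is a continuous surjection of compact Hausdorff spaces,
$\rho=\theta h$ with $\theta$ continuous. From $p\theta h=\pi h$ we get
$p\theta=\pi$.

\step{3}{The map $\theta$ sends each wall into a wall.}
Let $F$ be a wall of $M_2$. By Sard's theorem, there is a point $x\in F$
which lies on no other wall, and which is a regular value of $h:E\to F$ for
every wall $E$ of $M_3$ with $h(E)\subset F$. Each point of $h^{-1}(x)$ lies
on a wall of $M_3$, and $h$ sends this wall into a wall through $x$, that is,
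into $F$. Hence $h^{-1}(x)$ is finite. It is also nonempty and connected, so
it is a single point. If $E$ is a wall through this point, then $h:E\to F$
has degree $1$ mod $2$ and is therefore onto. Thus $\theta(F)=\rho(E)$, which
is contained in a wall of $M_1$.

\step{4}{Conclusion.}
On $W$, the maps $\theta_*h_*=\rho_*$ and $p_*\theta_*=\pi_*$ are
isomorphisms by lemma \ref{adm}. So $\theta_*$ is both surjective and
injective, and $p_*$ is an isomorphism. Taking Euler characteristics gives
$w(M_1,D_1)=w(M_0,D_0)$. \qed

\section{Zeta functions and their blow-Nash invariance}\label{s4}

\subsection{Zeta functions and modifications}

Let $f:(\R^d,0)\to(\R,0)$ be an analytic germ, and let
$\mathcal L_n\simeq\R^{nd}$ be the space of $n$-jets of arcs
$\alpha:(\R,0)\to(\R^d,0)$. Each of the three conditions
\begin{equation}\label{cond}
\ord(f\circ\alpha)=n,\qquad f\circ\alpha=t^n+\cdots,\qquad
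f\circ\alpha=-t^n+\cdots
\end{equation}
defines a constructible set $\mathcal X_n(f)\subset\mathcal L_n$. The three
corresponding series
$$\sum_{n\ge1}\beta(\mathcal X_n(f))\,u^{-nd}\,T^n$$
are $Z_f$, $Z_f^+$ and $Z_f^-$. From now on we fix $n$ and one of the
conditions.

A \emph{modification} of $f$ is a proper birational regular map
$\sigma:N\to\R^d$ which, over a neighbourhood of $0$, is an isomorphism
outside $f^{-1}(0)$. Here $N$ is a nonsingular quasi-projective real
algebraic variety in the sense of \cite{BCR}, so we may regard it as an
algebraic subset of some $\R^r$. The set $K=\sigma^{-1}(0)$ is compact. Near
$K$, the Jacobian determinant $\jac\sigma$ vanishes only where
$f\circ\sigma$ does. By the \L ojasiewicz inequality, for every large enough
integer $c\ge1$ we have
$$\ord(\jac\sigma\circ\gamma)\le c\,\ord(f\circ\sigma\circ\gamma)$$
for all analytic arcs $\gamma:(\R,0)\to(N,K)$.

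Put $m=2cn$ and $\Lambda=\R[t]/(t^{m+1})$. As $N$ is nonsingular, the
$m$-jets of these arcs form an algebraic set $J\subset\Lambda^r$. For
$0\le e\le cn$, consider the constructible set
$$\mathcal Z_e(f)=\{\gamma\in J:\ \sigma\circ\gamma
\text{ satisfies \eqref{cond}},\ \ord(\jac\sigma\circ\gamma)=e\}.$$
The following form of Kontsevich's change of variables formula is proved in
\S\ref{cv}.

\begin{prop}\label{change}
$\displaystyle u^{d(m-n)}\beta(\mathcal X_n(f))
=\sum_{e=0}^{cn}u^{-e}\beta(\mathcal Z_e(f))$.
\end{prop}

\subsection{Blow-Nash equivalence}

Following \cite{F1}, two germs $f$ and $g$ are \emph{blow-Nash equivalent} if
they have modifications $\sigma_f$, $\sigma_g$ related by a semi-algebraic
analytic isomorphism of germs $\Phi:(N_f,K_f)\to(N_g,K_g)$ such that
\begin{itemize}
\item $\sigma_g\circ\Phi=\phi\circ\sigma_f$ for a homeomorphism $\phi$ of
$(\R^d,0)$ with $f=g\circ\phi$;
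\item $\Phi$ preserves the multiplicities of the Jacobian determinants, that
is, $\jac\sigma_g\circ\Phi$ is locally a unit times $\jac\sigma_f$.
\end{itemize}
For Jacobians with normal crossings, as in the proof in \cite{F1}, the second
condition is the equality of their exponents along the exceptional
components. (In the later terminology of \cite{F2}, $\phi$ is a blow-Nash
isomorphism.) We need no normal crossing assumption.

\begin{thm}\label{zeta}
If $f$ and $g$ are blow-Nash equivalent, then $Z_f=Z_g$ and
$Z_f^\pm=Z_g^\pm$.
\end{thm}

\begin{proof}
Take the same $c$ for $f$ and $g$. Composition with $\Phi$ is a bijection
$\Phi_m:J_f\to J_g$. It maps $\mathcal Z_e(f)$ onto $\mathcal Z_e(g)$,
because $g\sigma_g\Phi=f\sigma_f$ and the Jacobians agree up to a unit. By
corollary \ref{cor} and proposition \ref{change}, it is enough to show that
the graph of $\Phi_m$ is arc-symmetric.

The graph is semi-algebraic, since the derivatives of $\Phi$ are. Let
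$s\mapsto(\gamma_s,\eta_s)$ be an analytic arc in the ambient product of
projective spaces which lies in the graph for $s<0$. Its affine coordinates
are meromorphic in $s$, and it lies in $J_f\times J_g$ for small $s\ne0$. The
base point $\gamma_s(0)$ stays in the compact set $K_f$, so it is analytic at
$s=0$. Near its limit, extend $\Phi$ analytically to the ambient affine
space. The coefficients of $\Phi_m(\gamma_s)$ are polynomials in those of
$\gamma_s$ and in the derivatives of $\Phi$ at $\gamma_s(0)$, so they are
meromorphic in $s$. The identity $\eta_s=\Phi_m(\gamma_s)$ therefore persists
for small $s>0$.
\end{proof}

\subsection{Proof of the change of variables formula}\label{cv}

We follow \cite[Lemma 3.4]{DL}. Let $\mathcal X\subset\mathcal L_m$ be
defined by \eqref{cond}, so that
$\mathcal X\simeq\mathcal X_n(f)\times\R^{d(m-n)}$. Let
$\sigma_m:J\to\mathcal L_m$ be the regular map induced by $\sigma$. By the
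choice of $c$, the set $\sigma_m^{-1}(\mathcal X)$ is the disjoint union of
the sets $\mathcal Z_e=\mathcal Z_e(f)$.

\step{1}{An analytic arc $\alpha$ with $f\circ\alpha\ne0$ has a unique lift
to $(N,K)$.}
Indeed, $\sigma^{-1}(\alpha(t))$ is defined for small $t\ne0$. It is
meromorphic because $\sigma$ is birational, and bounded because $\sigma$ is
proper. In particular, the image of $\sigma_m$ contains $\mathcal X$.

\step{2}{The fibre of $\sigma_m$ through $\gamma\in\mathcal Z_e$ is an affine
subspace of $\Lambda^r$ of dimension $e$, contained in $\mathcal Z_e$.}
Let $\gamma'$ lie in this fibre. Represent $\gamma$ and $\gamma'$ by analytic
arcs, so that $\sigma\gamma'=\sigma\gamma+t^{m+1}a(t)$. In local coordinates
at $\gamma(0)$, the matrix $B=t^e\,d\sigma(\gamma)^{-1}$ is analytic. By
Taylor's formula, the equation $\sigma(\gamma+t^{m+1-e}y)=\sigma\gamma'$
takes the form
$$y+t^{m+1-2e}B(t)R(t,y)=B(t)a(t),$$
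with $R$ analytic. Since $m\ge2e$, the implicit function theorem gives an
analytic solution $y(t)$. By uniqueness of lifts,
$\gamma'=\gamma+t^{m+1-e}y$. As $m+1-e>e$, we get $\gamma'\in\mathcal Z_e$.

We return to the coordinates of $\R^r$. Let $P$ be a system of generators of
the ideal of $N$, extend $\sigma$ regularly to $\R^r$, and put
$$T_\gamma=\{v\in\Lambda^r:\ dP(\gamma)v=0,\ d\sigma(\gamma)v=0\}.$$
Since $t^{2(m+1-e)}=0$ in $\Lambda$, Taylor's formula shows that the fibre is
$\gamma+(T_\gamma\cap t^{m+1-e}\Lambda^r)$. The kernel of $dP(\gamma)$ is the
tangent module of $N$ along $\gamma$, which is free of rank $d$. On it,
$d\sigma(\gamma)$ has Smith normal form
$\operatorname{diag}(t^{e_1},\dots,t^{e_d})$ with $\sum e_i=e$. Hence
$T_\gamma$ has real dimension $e$ and lies in $t^{m+1-e}\Lambda^r$. The fibre
is therefore $\gamma+T_\gamma$.

\step{3}{Counting.}
Order the $e$-element sets $I$ of real coordinates of $\Lambda^r$. Let
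$\mathcal Z_{e,I}$ be the set of $\gamma\in\mathcal Z_e$ for which $I$ is the
first set such that the projection $x_I:T_\gamma\to\R^e$ is bijective. It is
defined by rank conditions, so it is constructible, and it is a union of
fibres of $\sigma_m$. The set $S_{e,I}=\mathcal Z_{e,I}\cap\{x_I=0\}$ meets
each of these fibres exactly once. We obtain bijections
$$\bigsqcup_{e,I}S_{e,I}\to\mathcal X,\qquad
\mathcal Z_{e,I}\to S_{e,I}\times\R^e.$$
The first is $\sigma_m$. The second sends $\gamma$ to the pair
$(\gamma_0,x_I(\gamma))$ with $\sigma_m(\gamma_0)=\sigma_m(\gamma)$. Both
have constructible graphs. By corollary \ref{cor},
$$u^{d(m-n)}\beta(\mathcal X_n(f))=\beta(\mathcal X)
=\sum_{e,I}\beta(S_{e,I})=\sum_e u^{-e}\beta(\mathcal Z_e).$$
This proves proposition \ref{change}. \qed

\end{document}
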